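# Persistent currents and exchange symmetry of a multicomponent Bose gas on a ring at finite interaction strength

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study $N$ bosons with $\kappa$ components and SU($\kappa$)-invariant contact repulsion on a ring threaded by an artificial flux. We prove that the lowest excitation energy at angular momentum $0\le\ell\le N$ is $(2\pi/L)^2[\ell^2/N+s\,\ell(N-\ell)/N]$, where $s$ is fixed by the pressure of the one-component gas. This expression is always an upper bound. The relative error on its second term is $O(\sqrt{\kappa/N}+1/(\gamma N))$, with $\gamma$ the Lieb–Liniger coupling. For $\ell\le N/2$ the Young diagram of the lowest state is $(N-\ell,\ell)$ up to $o(N)$ boxes. For two components it is exactly this diagram as long as $\ell$ is below a constant times $\sqrt N$. We deduce the persistent current and the spin of the ground state of a large system at any fixed $\gamma>0$. The $1/N$ flux periodicity known at infinite repulsion requires $\gamma\gg N$. No string hypothesis is used.

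**Keywords:** one-dimensional Bose mixtures, persistent currents, Bethe Ansatz, Young diagrams

## 1. Introduction

A quantum gas on a ring responds to an artificial flux with a persistent current. In a translation-invariant ring this response is determined by the lowest energy at each total angular momentum, the yrast line [1,2]. Internal degrees of freedom change the yrast line, because a spin excitation can carry angular momentum at little cost. In strongly repulsive Fermi mixtures this mechanism divides the flux period by the particle number $N$ [3,4].

Pecci, Aupetit-Diallo, Albert, Vignolo and Minguzzi [5] found the same effect in a balanced Bose–Bose mixture. They solved the Bethe equations at infinite repulsion for $N=2$ and $N=4$, and identified the Young diagrams on each branch of the ground-state energy. The necklace Ansatz [6] extends the strong-coupling analysis to other mixtures and includes the leading finite-coupling correction. The strongly repulsive single-impurity problem has been treated for arbitrary $N$ [7].

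Less is known away from strong coupling. The yrast line has been studied in mean-field theory [8–10], and its spin by perturbation theory and numerics [11]. The effective mass $m^*$ of a single magnon is known at every coupling [12,13]. The closest antecedent of our result concerns the ferromagnetic Heisenberg ring. Building on Sutherland's work [14], Dhar and Shastry [15] argued that its lowest state at momentum $2\pi\ell/N$ has spin $N/2-\ell$ and an energy proportional to $\ell(N-\ell)$. Their evidence is numerical, variational and based on a low-density expansion. To our knowledge, the quantum yrast line of the continuum mixture has not been determined at finite coupling for a macroscopic number of reversed spins.

Here we determine it, with proof, for any number of components $\kappa\ll N$. The main difficulty is the lower bound, which must cover all states, including those with complex spin rapidities. We avoid spin rapidities altogether. The derivative of a scattering phase turns out to be the Dirichlet energy of a closed path in spin space, and we bound this energy by an isoperimetric inequality.

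After defining the model we solve the case of two particles. We then state the general results and prove them, first for the energy and then for the symmetry.

## 2. Model and definitions

We set $\hbar=2m=1$ and measure the flux $\Phi$ in units of the flux quantum. On a ring of length $L$,

$$\mathcal H=\sum_{j=1}^N\Big(-i\partial_j-\frac{2\pi\Phi}{L}\Big)^2+2c\sum_{j<l}\delta(x_j-x_l),\qquad c>0. \tag{1}$$

Wavefunctions are bosonic and take values in $V=(\mathbb C^\kappa)^{\otimes N}$, with $\kappa,N\ge2$. The operator $P_{jl}$ exchanges two spins, and $\Pi^\pm_{jl}=(1\pm P_{jl})/2$.

The space $V$ splits into components $V_\lambda$ labelled by Young diagrams $\lambda=(\lambda_1,\lambda_2,\dots)$ with at most $\kappa$ rows. For $\kappa=2$, total spin $S$ corresponds to $\lambda=(N/2+S,N/2-S)$. We allow all populations. Every SU($\kappa$) multiplet has a member with balanced populations, so the results also hold for the balanced mixture of [5].

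At $\Phi=0$ the ground state is the positive Lieb–Liniger state $\Psi_0$ [16], with energy $E_0$, diagram $(N)$ and pressure $\mathcal P=-\partial_LE_0$. We define

$$\gamma=\frac{cL}{N},\qquad s=\frac{\mathcal PL^2}{cN(N-1)},\qquad \varepsilon=\sqrt{\frac\kappa N}+\frac1{\gamma N}. \tag{2}$$

Throughout, $C$, $\varepsilon_0$ and the constants in $O(\cdot)$ are absolute. The value of $C$ may change from line to line.

We write the lowest energy at $\Phi=0$ and total momentum $2\pi\ell/L$ as

$$E(\ell)=E_0+\Big(\frac{2\pi}L\Big)^2\Big[\frac{\ell^2}N+\mathcal E(\ell)\Big]. \tag{3}$$

Reflection and Galilean boosts show that $\mathcal E$ is even and $N$-periodic [1]. Both operations preserve Young diagrams. The ground-state energy and the persistent current are

$$E_{\rm gs}(\Phi)=E_0+\Big(\frac{2\pi}L\Big)^2\min_{\ell}\Big[\frac{(\ell-N\Phi)^2}{N}+\mathcal E(\ell)\Big],\qquad I=-\partial_\Phi E_{\rm gs}=2\Big(\frac{2\pi}L\Big)^2(\ell-N\Phi). \tag{4}$$

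To formulate the Bethe Ansatz, let $\theta(z)=2\arctan(z/c)$ and

$$Y_j(k)=Lk_j+\sum_l\theta(k_j-k_l). \tag{5}$$

The ground-state rapidities $k^0_1<\dots<k^0_N$ solve $Y_j(k^0)=2\pi\big(j-\frac{N+1}2\big)$. They sum to zero, and $E_0=|k^0|^2$. For real $k$, Yang's operators [17]

$$Z_j(k)=R_{j,j-1}\cdots R_{j1}R_{jN}\cdots R_{j,j+1},\qquad R_{jl}=R_{jl}(k_j-k_l),\qquad R(z)=\Pi^+-e^{-i\theta(z)}\Pi^-, \tag{6}$$

are unitary and commute with each other.

**Lemma 1.** *Suppose that a level $E$ at $\Phi=0$ with angular momentum $\ell$ contains a state with diagram $\lambda$. Then there are real $k_1<\dots<k_N$ and a nonzero $v\in V_\lambda$ such that $E=|k|^2$, $L\sum_jk_j=2\pi\ell$, and*

$$Z_j(k)v=e^{-i\varphi_j}v,\qquad \varphi_j:=Y_j(k)-Y_j(k^0). \tag{7}$$

This lemma is auxiliary and uses standard tools [17–19]. We prove it in the Appendix, so that completeness of the Ansatz need not be assumed.

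## 3. Case of two particles

For $N=2$ the ground state has rapidities $\pm2t/L$, where $4t\tan t=cL$ and $0<t<\pi/2$. At $\ell=1$ the lowest state is antisymmetric in space. It does not feel the interaction, and its energy is $(2\pi/L)^2$. Hence

$$\mathcal E(1)=\frac12-\frac{2t^2}{\pi^2}.$$

By (4), the ground state has diagram $(1,1)$ for $|\Phi-\frac12|<t^2/\pi^2$, and diagram $(2)$ in the rest of the period. As $c\to\infty$ the two intervals become equal, which is the halved period of [5].

Two features of this example persist for all $N$. The state with one unit of angular momentum has one box outside the first row. At finite $c$ its internal energy $\mathcal E$ is positive, which widens the ferromagnetic branch at the expense of the fractional ones.

## 4. Results for arbitrary $N$

**Theorem 1 (energy).** *For all $N,\kappa\ge2$ and $c>0$ one has $0<s<1$ and $\mathcal E\ge0$. For $0\le\ell\le N$,*

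$$(1-C\varepsilon)\,s\,\frac{\ell(N-\ell)}N\ \le\ \mathcal E(\ell)\ \le\ s\,\frac{\ell(N-\ell)}N. \tag{8}$$

**Theorem 2 (symmetry).** *Let $\varepsilon\le\varepsilon_0$ and $0\le\ell\le N/2$. Every diagram $\lambda$ occurring in the lowest level with angular momentum $\ell$ or $N-\ell$ satisfies*

$$|\lambda_1-(N-\ell)|+|\lambda_2-\ell|\le C\sqrt\varepsilon\,N. \tag{9}$$

*If $\ell\le N/4$, then also*

$$|\lambda_1-(N-\ell)|\le C\varepsilon\ell. \tag{10}$$

*In particular, $\lambda_1=N-\ell$ exactly when moreover $C\varepsilon\ell<1$. For $\kappa=2$ the total spin is then exactly $N/2-\ell$.*

By symmetry it suffices to describe the flux dependence for $0\le\Phi\le1/2$. Let

$$F(\alpha)=(\alpha-\Phi)^2+s\alpha(1-\alpha),\qquad \alpha_\Phi=\max\Big(0,\frac{\Phi-s/2}{1-s}\Big).$$

Thus $\alpha_\Phi$ minimizes $F$ on $[0,1]$.

**Corollary.** *(i) $E_{\rm gs}(\Phi)=E_0+N(2\pi/L)^2\big[F(\alpha_\Phi)+O(\varepsilon s+N^{-2})\big]$.*

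*(ii) The angular momentum of any ground state obeys $(\ell/N-\alpha_\Phi)^2\le C\varepsilon s/(1-s)+1/(4N^2)$.*

*(iii) The ferromagnetic state $\ell=0$ is the ground state precisely up to a flux $\Phi_c$, where*

$$2N\Phi_c=1+(N-1)\,s\,[1+O(\varepsilon)]. \tag{11}$$

*Proof.* Since $\mathcal E\ge0$ and $\mathcal E(0)=\mathcal E(N)=0$, the minimum in (4) is attained in $0\le\ell\le N$. By (8), the bracket in (4) equals $N[F(\ell/N)+O(\varepsilon s)]$.

On $[0,1]$ we have $F(\alpha)-F(\alpha_\Phi)\ge(1-s)(\alpha-\alpha_\Phi)^2$. At the multiple of $1/N$ nearest to $\alpha_\Phi$, this difference is at most $(1-s)/(4N^2)$. This gives (i) and (ii).

Finally, $2\Phi_c=\min_{\ell\ge1}[\ell/N+\mathcal E(\ell)/\ell]$. With either bound in (8), the minimum is at $\ell=1$. This gives (iii). ∎

A period $1/N$ would require $2N\Phi_c=1$. Since $s\simeq2\pi^2/(3\gamma)$ at strong coupling, (11) shows that this holds approximately only for $\gamma\gg N$. Conversely, letting $c\to\infty$ at fixed $N$ in (8) recovers the period $1/N$ of [5] for every $N$ and $\kappa$.

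Now let $N\to\infty$ at fixed $\gamma$ and $\kappa$. The function $E_0L^2/N^3$ is concave in $\gamma$ and converges to the Lieb–Liniger function $e(\gamma)$, so its derivative also converges. Scaling gives $L\mathcal P=2E_0-c\,\partial_cE_0$, and therefore

$$s\to s(\gamma)=\frac{2e(\gamma)-\gamma e'(\gamma)}{\gamma}. \tag{12}$$

This is the expression for $m/m^*$ found by Ristivojevic [13]. Its numerical evaluation decreases from 1 to 0 [12,13], although our proofs do not use this fact. Writing $s$ for the limiting value, the Corollary and Theorem 2 give:

| Flux | $\ell/N$ | $I\big/\big[2N(2\pi/L)^2\big]$ | $\lambda/N$ |
|---|---|---|---|
| $0\le\Phi<s/2$ | $0$ | $-\Phi$ | $(1,0,\dots)$ |
| $s/2<\Phi\le1/2$ | $\alpha_\Phi$ | $-\dfrac{s}{1-s}\big(\tfrac12-\Phi\big)$ | $(1-\alpha_\Phi,\alpha_\Phi,0,\dots)$ |

The limiting current is continuous whenever $s<1$. Its amplitude is smaller than that of a one-component gas by the factor $m/m^*$. For two components, $S/N$ falls linearly from $1/2$ at $\Phi=s/2$ to zero at half a flux quantum.

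## 5. Energy at fixed angular momentum

Put $K=2\pi\ell/N$. Let $\sigma$ be the $2\pi$-periodic function given on $[0,2\pi]$ by

$$\sigma(\varphi)=\frac{\varphi(2\pi-\varphi)}{(N-1)c}.$$

Then $\sigma(K)\mathcal P=(2\pi/L)^2s\,\ell(N-\ell)/N$. Proving (8) amounts to comparing $(2\pi/L)^2\mathcal E(\ell)$ with $\sigma(K)\mathcal P$.

### 5.1 Upper bound

We twist the ground state, as in [1,15]. Instead of the positions we use harmonic coordinates, a device from homogenization theory. Here they can be written explicitly.

Let $f=\ln\Psi_0$, and let $\langle\cdot\rangle$ denote the average with the normalized weight $\Psi_0^2$. Away from the walls $x_a-x_b\in L\mathbb Z$ we have $\nabla^2f+|\nabla f|^2=-E_0$. With $\nabla^2f$ understood pointwise,

$$L\mathcal P=2E_0-c\,\partial_cE_0=E_0+\langle|\nabla f|^2\rangle=-\langle\nabla^2f\rangle .$$

In particular $s>0$. Define

$$\chi_a=c\sum_{b\ne a}\Big(\Big\lfloor\frac{x_a-x_b}L\Big\rfloor+\frac12\Big)-\partial_af. \tag{13}$$

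Locally, $\Psi_0\chi_a$ is a multiple of $\Psi_0$ minus the Dunkl derivative (A1) of $\Psi_0$. By the Appendix it is continuous and solves the same Schrödinger equation as $\Psi_0$. Hence $\chi_a$ is Lipschitz and $\nabla\cdot(\Psi_0^2\nabla\chi_a)=0$.

The functions $\chi_a$ sum to zero and are invariant under rigid translations. The shift $x_b\to x_b+L$ changes $\chi_a$ by $c(N\delta_{ab}-1)$. Thus $\chi_a-(cN/L)(x_a-\bar x)$ is periodic, where $\bar x$ is the mean position. Using it as a test function, and then permutation symmetry, we find

$$\langle|\nabla\chi_a|^2\rangle=\frac{cN}L\langle\partial_a\chi_a\rangle=c\mathcal P,\qquad \langle\nabla\chi_a\cdot\nabla\chi_b\rangle=-\frac{c\mathcal P}{N-1}\quad(a\neq b). \tag{14}$$

The same test gives $\langle|\nabla\chi_a|^2\rangle\le(cN/L)^2(1-1/N)$ by Cauchy–Schwarz, that is, $s\le1$. Equality would make $f$ quadratic with nonzero Hessian between the walls. This is incompatible with $\nabla^2f+|\nabla f|^2=-E_0$, so $s<1$.

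Take the trial function $\Psi_0e^{i\Theta}$, with

$$\Theta=\frac{2\pi\ell}L\bar x+\frac{2\pi}{cN}\sum_{a\le\ell}\chi_a .$$

It is periodic and has angular momentum $\ell$. It is symmetric in the first $\ell$ coordinates and in the remaining ones, so it describes a two-component state. By (14) its energy is

$$E_0+\langle|\nabla\Theta|^2\rangle=E_0+\Big(\frac{2\pi}L\Big)^2\frac{\ell^2}N+\sigma(K)\mathcal P .$$

This proves the upper bound in (8).

### 5.2 An isoperimetric inequality in spin space

Put $n=N-1$ and label the spins $0,1,\dots,n$. A *loop with phase $\beta$* is a sequence of unit vectors

$$v_l=R_{0l}(z_l)v_{l-1}\quad(1\le l\le n),\qquad v_n=e^{-i\beta}v_0,$$

with real $z_l$. Its *energy* is

$$h=\sum_{l=1}^n\theta'(z_l)\,\|\Pi^-_{0l}v_{l-1}\|^2. \tag{15}$$

**Lemma 2.** *If $\varepsilon\le\varepsilon_0$ and all $|z_l|\le4\pi N/L$, then $h\ge(1-C\varepsilon)\sigma(\beta)$.*

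The Fourier step of the proof is modelled on Hurwitz's proof of the classical isoperimetric inequality. On its own it would lose a factor of two. The block estimate (17) recovers this factor.

*Proof.* Write $\beta=2\pi\alpha$ modulo $2\pi$, with $0\le\alpha\le1$, and put $\omega=2\pi/n$. Extend the loop by $v_{l+n}=e^{-i\beta}v_l$. Let $P_l=P_{0l}$ and $\Pi^-_l=\Pi^-_{0l}$, with indices modulo $n$. An overline denotes the average over one period in $l$.

By (6), the increment $\Delta_l=v_l-v_{l-1}$ equals $-(1+e^{-i\theta(z_l)})\Pi^-_lv_{l-1}$. Therefore

$$\|\Delta_l\|^2=2c\,\theta'(z_l)\|\Pi_l^-v_{l-1}\|^2,\quad \|(P_l-1)v_{l-1}\|^2=\Big(1+\frac{z_l^2}{c^2}\Big)\|\Delta_l\|^2,\quad \operatorname{Im}\langle v_{l-1},v_l\rangle=\frac{z_l}{2c}\|\Delta_l\|^2. \tag{16}$$

With $A=\overline{\|\Delta_l\|^2}$ we have $h=nA/2c$. We must show that $A\ge2(1-C\varepsilon)\omega^2\alpha(1-\alpha)$. Note that $|z_l|/c\le4\pi N\varepsilon$.

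*Blocks.* Choose $b=\lceil\sqrt{\kappa N}\,\rceil$. Then $\kappa/b\le\varepsilon$ and $b\omega\le C\varepsilon$. For small $\varepsilon_0$ we also have $b\le n$ and $b\omega\le1$. Define

$$y_l=v_{l+b}-v_l,\qquad M_l=\frac1b\sum_{i=l+1}^{l+b}P_i .$$

The operator $bM_l$ is a Jucys–Murphy element. Its eigenvalues are contents (column minus row) of boxes of diagrams with at most $\kappa$ rows [20]. Hence $M_l+\kappa/b\ge0$.

Each $\Delta_i$ lies in the range of $\Pi_i^-$. Summing over $l<i\le l+b$, we get

$$\|y_l\|^2=\sum_i\operatorname{Re}\langle\Pi_i^-y_l,\Delta_i\rangle\le\frac1b\sum_i\|\Pi_i^-y_l\|^2+\frac b4\sum_i\|\Delta_i\|^2=\frac{\|y_l\|^2-\langle y_l,M_ly_l\rangle}2+\frac b4\sum_i\|\Delta_i\|^2 .$$

Also $\|y_l\|^2\le b\sum_i\|\Delta_i\|^2$. Averaging over $l$ gives

$$\frac{\overline{\|y_l\|^2}}{b^2}+T\le\Big(\frac12+\varepsilon\Big)A,\qquad T:=\frac{\overline{\langle y_l,(M_l+\kappa/b)y_l\rangle}}{b^2}\ge0. \tag{17}$$

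*Fourier modes.* Expand $v_l=\sum_m\hat v_me^{iq_ml}$ with $q_m=\omega(m-\alpha)\in(-\pi,\pi]$. The weights $p_m=\|\hat v_m\|^2$ sum to one. The first term of (17) equals $\sum_mp_mQ_m$, where

$$Q_m=\frac{4\sin^2(bq_m/2)}{b^2}\ge q_m^2-\frac{b^2q_m^4}{12}.$$

Moreover $\sum p_mq_m^2\le\pi^2A/4$. The last identity in (16) gives $\sum p_m\sin q_m=O(N\varepsilon A)$.

Call a mode slow if $|q_m|\le1/b$, and fast otherwise. The modes $m=0,1$ are slow. Fast modes satisfy $1\le b^2q_m^2$ and $|\sin q_m|\le bq_m^2$. Slow modes satisfy $|q_m-\sin q_m|\le q_m^2$. It follows that

$$\omega^2\sum_{\rm fast}p_m\le C\varepsilon^2A,\qquad \omega\Big|\sum_{\rm slow}p_mq_m\Big|\le C\varepsilon A. \tag{18}$$

For the slow modes we use the identity

$$q_m^2=\omega^2\alpha(1-\alpha)+\omega(1-2\alpha)q_m+\omega^2m(m-1).$$

For $m=0,1$ its last term vanishes, and $b^2q_m^4\le C\varepsilon^2q_m^2$. For the other slow modes its last term is at least $q_m^2/2$, and $b^2q_m^4\le q_m^2$.

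Let $\sum'$ run over the slow modes other than $0$ and $1$. Inserting these bounds and (18) into (17), we obtain

$$\omega^2\alpha(1-\alpha)+T+\frac5{12}{\sum}'p_mq_m^2+\sum_{\rm fast}p_mQ_m\le\Big(\frac12+C\varepsilon\Big)A. \tag{19}$$

The last three terms on the left are nonnegative, so the lemma follows. ∎

### 5.3 Spacing of the rapidities

Take $k$ and $\varphi_j$ from Lemma 1. Set $d_j=k_{j+1}-k_j$ and $\eta_j=\varphi_{j+1}-\varphi_j$.

**Lemma 3.** *For each $j<N$ there is a loop in $V_\lambda$, with phase $\beta_j$ and energy $h_j$, such that all $|z_l|\le k_N-k_1$ and*

$$\eta_j\ge d_jh_j\ge0,\qquad \varphi_j\le\beta_j\le\varphi_{j+1}. \tag{20}$$

*Proof.* Replace $k_{j+1}$ by a variable $t\in[k_j,k_{j+1}]$. Then $Z_j$ and $Z_{j+1}$ are commuting analytic families of unitary matrices on $V_\lambda$. Apply Rellich's theorem [21] to the first family, and then to the second on each eigenspace of the first. This gives an analytic joint unit eigenvector, with eigenvalues $e^{-ia(t)}$ and $e^{-i\beta(t)}$ that reduce to $e^{-i\varphi_j}$ and $e^{-i\varphi_{j+1}}$ at $t=k_{j+1}$.

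Since $R(0)=P$, the two operators coincide at $t=k_j$. We may therefore choose continuous phases with $a(k_j)=\beta(k_j)$ and $a(k_{j+1})=\varphi_j$.

Applying the factors of $Z_{j+1}$ to the eigenvector one at a time produces a loop with phase $\beta(t)$. Call its energy $h(t)$. Because $R^{-1}R'=-i\theta'\Pi^-$, first-order perturbation theory gives

$$\beta'(t)=h(t),\qquad 0\le h(t)\le\sum_{l\ne j+1}\theta'(t-k_l),\qquad 0\le-a'(t)\le\theta'(t-k_j).$$

Integrating, the difference $\delta=\beta(k_{j+1})-\varphi_j$ satisfies

$$\int_{k_j}^{k_{j+1}}h\,dt\ \le\ \delta\ \le\ Y_{j+1}(k)-Y_j(k)-Ld_j\ <\ 2\pi+\eta_j .$$

But $\eta_j-\delta$ is a multiple of $2\pi$. Hence $\eta_j\ge\delta$.

Since $a$ decreases and $\beta$ increases, $\varphi_j\le\beta(t)\le\varphi_j+\delta\le\varphi_{j+1}$. Choose the value of $t$ that minimizes $h(t)$. ∎

We also need a monotonicity property of matrices of Gaudin type.

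**Lemma 4.** *Let $a_{jl}=a_{lj}\ge0$ be nonincreasing as either index moves away from the other. Define $(Gy)_j=Ly_j+\sum_la_{jl}(y_j-y_l)$. If the sequence $Gy$ is nondecreasing, so is $y$.*

*Proof.* The successive differences of $Gy$ are obtained from those of $y$ by a matrix $B$. Its off-diagonal entries are

$$B_{jm}=\sum_{l>m}(a_{jl}-a_{j+1,l})\quad(m>j),\qquad B_{jm}=\sum_{l\le m}(a_{j+1,l}-a_{jl})\quad(m<j).$$

They are nonpositive, so $e^{-tB}$ has nonnegative entries for $t\ge0$. Thus $e^{-tG}$ preserves nondecreasing sequences. Since $G\ge L$, so does $G^{-1}=\int_0^\infty e^{-tG}dt$. ∎

The Jacobian of $Y$ at any increasing sequence has this form. So does its average along the segment from $k^0$ to $k$, and this average maps $k-k^0$ to $\varphi$. By Lemma 3, $\varphi$ is nondecreasing. Lemma 4 then gives

$$d_j\ge d_j^0:=k^0_{j+1}-k_j^0 .$$

The ground-state equations give $d^0_j\le2\pi/L$. Hence $\rho:=\sum_jd^0_j\le2\pi(N-1)/L$.

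### 5.4 Lower bound

Apply Lemma 1 to the lowest level at angular momentum $0\le\ell\le N$. The mean of the $\varphi_j$ is $K$.

Let $G_0$ be the Jacobian of $Y$ at $k^0$, and put $g=G_0^{-1}k^0$. This sequence is nondecreasing by Lemma 4, and it sums to zero. The weights

$$w_j=2\sum_{i>j}g_i\qquad(0\le j\le N)$$

are therefore concave in $j$, nonnegative, and zero at both ends. Differentiating the ground-state equations gives $\partial_Lk^0=-g$. Summation by parts then yields

$$\mathcal P=2g\cdot k^0=\sum_jw_jd_j^0,\qquad W:=2g\cdot\varphi=\sum_jw_j\eta_j\ge0 .$$

We have $g\cdot Y(k)=Lg\cdot k+\sum_{i<j}(g_j-g_i)\theta(k_j-k_i)$, and $\theta$ is concave on $[0,\infty)$. Hence

$$g\cdot\varphi\le g\cdot G_0(k-k^0)=k^0\cdot(k-k^0).$$

Let $\tilde k$ be $k$ minus its mean. Then

$$\Big(\frac{2\pi}L\Big)^2\mathcal E(\ell)=|\tilde k|^2-|k^0|^2\ \ge\ W+|\tilde k-k^0|^2. \tag{21}$$

This proves $\mathcal E\ge0$. After enlarging $C$, it also proves (8) when $\varepsilon>\varepsilon_0$. Assume from now on that $\varepsilon\le\varepsilon_0$.

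The upper bound gives $\mathcal E\le N/4$. By (21),

$$k_N-k_1\le\rho+\sqrt2\,|\tilde k-k^0|\le4\pi N/L .$$

Lemma 2 therefore applies to all the loops of Lemma 3.

It remains to compare their phases with $K$. Since $\varphi$ is nondecreasing with mean $K$,

$$\varphi_{j+1}-K\le\sum_{m\le j}\frac mN\,\eta_m,\qquad K-\varphi_j\le\sum_{m\ge j}\frac{N-m}N\,\eta_m .$$

Concavity of $w$ gives $w_jm/N\le w_m$ for $m\le j$, and $w_j(N-m)/N\le w_m$ for $m\ge j$. With (20), this shows that $w_j|\beta_j-K|\le W$.

Let $\mathbb E$ denote the average over $j$ with probabilities $w_jd_j^0/\mathcal P$. Using $\eta_j\ge d_j^0h_j$, we have

$$\mathbb E\,h_j\le\frac W{\mathcal P},\qquad \mathbb E\,|\beta_j-K|\le\frac{\rho W}{\mathcal P}. \tag{22}$$

The Lipschitz constant of $\sigma$ is $\mu=2\pi/((N-1)c)$, and $\mu\rho\le4\pi^2\varepsilon$. Lemma 2 and (22) now give

$$\frac W{\mathcal P}\ge(1-C\varepsilon)\Big(\sigma(K)-4\pi^2\varepsilon\,\frac W{\mathcal P}\Big).$$

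Thus $W\ge(1-C\varepsilon)\sigma(K)\mathcal P$. Together with (21), this completes the proof of Theorem 1. ∎

## 6. Symmetry of the lowest states

We now prove Theorem 2 by showing that one of the loops nearly saturates (19). The case $\ell=0$ is known from Section 2. Let $1\le\ell\le N/2$, and apply Section 5 with the given diagram $\lambda$.

### 6.1 A nearly optimal loop

By (21) and the upper bound, $W\le\sigma(K)\mathcal P$. Consider the two nonnegative quantities $|\beta_j-K|$ and $h_j-(1-C\varepsilon)\sigma(\beta_j)$. By (22), their means are $O(\varepsilon K)$ and $O(\varepsilon\sigma(K))$. By Markov's inequality, for some $j$ both are at most three times their means.

Since $\mu K\le2\sigma(K)$, the corresponding loop has

$$\alpha=\frac\ell N\,[1+O(\varepsilon)],\qquad A\le2(1+C\varepsilon)\,\omega^2\alpha(1-\alpha).$$

Each of the last three terms on the left of (19) is therefore $O(\varepsilon\omega^2\alpha)$. For $m\ne0,1$ we have $|q_m|\ge\omega$. Combining these facts with (18) gives

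$$\sum_{m\neq0,1}p_m=O(\varepsilon\alpha),\qquad p_1=\alpha+O(\varepsilon\alpha),\qquad p_0=1-\alpha+O(\varepsilon\alpha). \tag{23}$$

Write $\approx$ for equality up to an error whose squared norm, averaged over $l$, is $O(\varepsilon\alpha)$. Put $U_m=\hat v_me^{iq_ml}$ and $\tilde y_l=y_l/(ib\omega)$. Then

$$v_l\approx U_0+U_1,\qquad \tilde y_l\approx-\alpha U_0+(1-\alpha)U_1,\qquad M_l\tilde y_l\approx0,\qquad M_lv_l\approx v_l. \tag{24}$$

These four relations are justified as follows.

- The first is (23).
- For the second, $\sum_{m\ne0,1}p_mQ_m=O(\varepsilon\omega^2\alpha)$ because $Q_m\le q_m^2$. For $m=0,1$ we use $e^{ibq_m}-1=ibq_m[1+O(\varepsilon)]$.
- The third follows from $T=O(\varepsilon\omega^2\alpha)$, together with $0\le M_l+\kappa/b\le2$ and $\kappa/b\le\varepsilon$.
- For the fourth, write $(P_i-1)v_l=(P_i-1)v_{i-1}+(P_i-1)(v_l-v_{i-1})$. By (16), its mean square is $O((N^2\varepsilon^2+b^2)A)=O(\varepsilon^2\alpha)$.

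The first two relations give $U_0\approx(1-\alpha)v_l-\tilde y_l$ and $U_1\approx\alpha v_l+\tilde y_l$. The last two then give

$$M_lU_0\approx(1-\alpha)(U_0+U_1),\qquad M_lU_1\approx\alpha(U_0+U_1).$$

Multiply these by $e^{-iq_0l}$ and $e^{-iq_1l}$ respectively, and average over $l$. With $X=\overline{M_l}=\frac1n\sum_{l=1}^nP_{0l}$, the result is

$$\|(X-1+\alpha)\hat v_0\|^2+\|(X-\alpha)\hat v_1\|^2=O(\varepsilon\alpha). \tag{25}$$

### 6.2 Reading off the diagram

On $V_\lambda$ the eigenvalues of $X$ are $(\lambda_i-i)/n=\lambda_i/N+O(\varepsilon^2)$, one for each row with a removable box [20]. By (23) and (25), the diagram has a row of length $N[1-\alpha+O(\sqrt\varepsilon)]$ and a row of length $N[\alpha+O(\sqrt\varepsilon)]$. If these are different rows, (9) follows.

To treat the remaining case and to prove (10), we compare two spectral measures of $X$. Let $\Lambda_J$ be its spectral projection onto an interval $J$. The first measure is

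$$\nu(J)=\overline{\|\Lambda_Jv_l\|^2}=\sum_m\|\Lambda_J\hat v_m\|^2 .$$

The second, $\nu_\lambda(J)$, is the normalized trace of $\Lambda_J$ on $V_\lambda$. The weight that $\nu_\lambda$ gives to row $i$ is the ratio of the dimensions of the $S_{N-1}$ and $S_N$ representations $\lambda-e_i$ and $\lambda$. For the first row, the hook-length formula gives

$$r_1=\frac{\lambda_1}N\prod_{i=2}^\kappa\frac{1-(\lambda_1-\lambda_i+i-1)^{-1}}{1-(\lambda_1+i-1)^{-1}}\ \le\ \frac{\lambda_1}N. \tag{26}$$

The operator $\Lambda_J+\sum_{l=1}^nP_{0l}\Lambda_JP_{0l}$ is central in the group algebra. It therefore equals $N\nu_\lambda(J)$ on $V_\lambda$. Its $l$-th term commutes with all permutations that fix spin $l$, and hence with $R_{01},\dots,R_{0,l-1}$. Taking the expectation in $v_0$ gives

$$N\nu_\lambda(J)=\|\Lambda_Jv_0\|^2+\sum_{l=1}^n\|\Lambda_JP_{0l}v_{l-1}\|^2 .$$

By (16), $P_{0l}v_{l-1}-v_{l-1}$ has mean square $O(\varepsilon^2\alpha)$. Also $\|v_0-v_l\|^2\le n^2A=O(\alpha)$ for $0\le l\le n$, so $\|\Lambda_Jv_0\|^2\le2\nu(J)+O(\alpha)$. Consequently

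$$\nu_\lambda(J)=\nu(J)\,[1+O(\varepsilon)]+O(\varepsilon\alpha). \tag{27}$$

*Proof of (9) when the two rows coincide.* In this case $\alpha=\frac12+O(\sqrt\varepsilon)$. Take $J=[\frac12-C\sqrt\varepsilon,\frac12+C\sqrt\varepsilon]$ with $C$ large. Equations (23) and (25) give $\nu(J)\ge0.9$, so $\nu_\lambda(J)\ge0.8$.

If the first row contributes to $\nu_\lambda(J)$, its weight is at most $0.6$ by (26). Some other row must therefore contribute. Hence $\lambda_1\ge\lambda_2\ge N[\frac12-O(\sqrt\varepsilon)]$, which proves (9).

*Proof of (10).* For $\ell\le N/4$ we already know that $\lambda_1\ge0.7N$. Take $J=(-\infty,\frac12]$. Equations (23) and (25) give $\nu(J)=\alpha[1+O(\varepsilon)]$. By (27),

$$1-r_1=\nu_\lambda(J)=\frac\ell N\,[1+O(\varepsilon)].$$

The $i$-th factor of the product in (26) is $1-O(\lambda_i/N^2)$. Therefore also

$$1-r_1=\frac{N-\lambda_1}N\,[1+O(1/N)].$$

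Comparing the two expressions proves (10). ∎

## 7. Summary and conclusions

We have determined the yrast line of the repulsive SU($\kappa$) Bose gas on a ring, with a relative error that vanishes as $N^{-1/2}$ at fixed $\kappa$. The bound is uniform in the angular momentum and in all couplings $\gamma$ above any fixed positive value. A single number $s$, which tends to $m/m^*$, fixes the persistent current, the flux at which full polarization is lost, and the limiting two-row shape of the Young diagram.

At finite coupling, fractional angular momentum and $1/N$ periodicity are distinct effects. In a large system the first occupies the flux window $s/2<\Phi<1-s/2$, while the second is absent unless $\gamma\gg N$.

Some questions remain open. We have not shown that every integer $\ell$ is realized by a ground state at some flux. Nor have we shown that the diagram is exactly $(N-\ell,\ell)$ beyond $\ell\sim\sqrt N$, or that the lower rows are exactly determined for $\kappa\ge3$. Our lower bound gives no information in the mean-field regime $\gamma\lesssim1/N$. We have not treated mixtures with a fixed population imbalance.

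## Appendix. Proof of Lemma 1

The walls $x_j-x_l\in L\mathbb Z$ divide $\mathbb R^N$ into alcoves. We use the Dunkl operators of the delta gas [18] and the Yang–Yang argument for real rapidities [19].

**Regularity.** Each spin component $u$ of an eigenfunction is a weak solution of the scalar Schrödinger equation. Consider a small ball. After a shift of coordinates, the walls meeting it are $x_a=x_b$, with $a$ and $b$ in the same cluster of coinciding particles. Let $s_{ab}$ be the corresponding reflections, and let $\Omega=\frac c2\sum|x_a-x_b|$, summed over these pairs.

The function $w=e^{-\Omega}u$ solves

$$\nabla^2w+2\nabla\Omega\cdot\nabla w+(|\nabla\Omega|^2+E)w=0 .$$

The coefficients are bounded, so $w\in W^{2,p}_{\rm loc}$ for all finite $p$. Thus $u$ is $C^1$ up to the boundary of each alcove. The Dunkl derivative

$$D_au=\partial_au-\frac c2\sum_b\operatorname{sgn}(x_a-x_b)\,u\circ s_{ab}=e^\Omega\partial_aw+\frac c2\sum_b\operatorname{sgn}(x_a-x_b)\,(u-u\circ s_{ab}) \tag{A1}$$

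belongs to $H^1_{\rm loc}$ and solves the free equation off the walls.

Only the walls $y=x_a-x_b=0$ involving $a$ need a check. There the contact condition says that $\partial_yu$ jumps by $cu$. Split $u=u_e+u_o$ into even and odd parts, so that $\partial_yu_e=\pm\frac c2u_e$ on the two sides. The only part of (A1) that does not obviously satisfy the contact condition is

$$\partial_yu-\frac c2\operatorname{sgn}(y)(u_e-u_o).$$

It equals $\partial_yu_o$ on both sides of the wall. Its $y$-derivative jumps by $c\,\partial_yu_o$, because the free equation makes $\partial_y^2u$ continuous. The contact condition therefore holds.

Intersections of walls have codimension two and hence zero capacity. So $D_au$ is again a weak solution. By (A1), within one alcove $\partial_au$ is the restriction of a weak solution. By induction, $u$ is smooth up to the boundary of each alcove.

**Exponential form.** Apply a symmetric polynomial in the derivatives, alcove by alcove. At a wall it involves only tangential derivatives and $\partial_y^2$, and the latter can be eliminated with the free equation. The contact conditions are thus preserved.

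These commuting operators act on the finite-dimensional space of eigenfunctions with given $E$, $\ell$ and $\lambda$. Choose a joint eigenfunction, and write its eigenvalues as the values of the polynomials at $ik$, with $k\in\mathbb C^N$. Then $\sum k_j^2=E$ and $L\sum k_j=2\pi\ell$.

For every $j$, the operator $\prod_l(-i\partial_j-k_l)$ annihilates this function in each alcove. In the alcove $x_1<\dots<x_N<x_1+L$ it therefore has the form

$$\psi=\sum_q\psi_q,\qquad \psi_q=e^{iq\cdot x}u_q(x),$$

where $q$ runs over permutations of $k$ and the $u_q$ are $V_\lambda$-valued polynomials.

Consider a wall where $x_j$ overtakes $x_l$, and let $\psi'$ be the wavefunction beyond it. Bose symmetry gives $\psi'=P_{jl}\psi\circ s_{jl}$, with $s_{jl}$ the reflection in that wall. The functions $\Pi^-_{jl}\psi$ and $(\partial_l-\partial_j-c)\Pi^+_{jl}\psi$ solve the free equation and vanish on the wall. They are therefore odd under $s_{jl}$. With $\hat q=-i\nabla$, this is equivalent to

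$$(\hat q_j-\hat q_l+ic)\,\psi'_q=(\hat q_j-\hat q_l-icP_{jl})\,\psi_q. \tag{A2}$$

Crossing the wall thus multiplies $\psi_q$ by $\mathsf S_{jl}(\hat q_j-\hat q_l)$, where

$$\mathsf S(z)=\frac{z-icP}{z+ic}=-e^{i\theta(z)}R(z).$$

For $\xi\in\mathbb Z^N$, follow a generic straight path from $x$ to $x+L\xi$. Periodicity gives

$$\psi_q=\mathcal U_\xi(\hat q)\psi_q,\qquad \mathcal U_\xi(q)=e^{iL\xi\cdot q}\prod\mathsf S_{jl}(q_j-q_l). \tag{A3}$$

The ordered product has $\xi_j-\xi_l$ factors for each pair with $\xi_j>\xi_l$. Equation (A3) holds provided none of these factors has a pole at $q$. The top-degree part of $u_q$ is then fixed by the matrix $\mathcal U_\xi(q)$.

**The rapidities are real.** Take $q$ with $\psi_q\ne0$. Let $\xi_j=1$ when $\operatorname{Im}q_j$ is maximal, and $\xi_j=0$ otherwise. Each factor $\mathsf S$ in (A3) then has its argument in the upper half-plane, where it is a regular contraction. Hence $|e^{iL\xi\cdot q}|\ge1$, so $\max_j\operatorname{Im}q_j\le0$. Since $\sum q_j$ is real, all $q_j$ are real.

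All factors $\mathsf S$ are now invertible. By (A2), $\psi_q\ne0$ for every permutation $q$ of $k$.

**The rapidities are distinct.** Otherwise choose $q$ with $q_1=q_2$. Since $\mathsf S(0)=-P$, equation (A2) shows that the top-degree part of $u_q$ is odd under $x_1\leftrightarrow x_2$.

Derivatives of $u_q$ also give solutions of (A3). Differentiating suitably, we obtain a solution with polynomial part $(x_1-x_2)a+a'$ and $a\ne0$. Take $\xi=e_1-e_2$ and $\mathcal U=\mathcal U_\xi(q)$. Then (A3) reads

$$\mathcal Ua=a,\qquad (\mathcal U-1)a'=i(\xi\cdot\nabla_q\,\mathcal U)a .$$

Since $\mathcal U$ is unitary, this forces $\langle a,\mathcal U^{-1}(\xi\cdot\nabla_q\,\mathcal U)a\rangle=0$. On the other hand, $\mathsf S^{-1}\mathsf S'=i\theta'\Pi^+$ implies

$$-i\,\mathcal U^{-1}(\xi\cdot\nabla_q\,\mathcal U)\ge2L>0 .$$

This is a contradiction.

**Conclusion.** Order the rapidities, take $q=k$, and let $v$ be a nonzero value of the top-degree part of $u_k$. For $\xi=e_j$, equation (A3) gives $(-1)^{N-1}e^{iY_j(k)}Z_j(k)v=v$. This is (7). ∎
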